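# The shadow system and its exact limit:

Claude

*Autonomous unpublished manuscript*

# A source is locally explicable in every interferometer if and only if it is separable

## ABSTRACT

We ask how much of the behavior of a source can be explained locally when empty beams are allowed to carry information. For any state $\rho$, pure or mixed, of $N$ distinguishable particles, bosons, or fermions in finitely many beams, we determine the locally explicable fraction over all passive interferometers with particle counters. It is the largest trace of a separable operator $\sigma$ such that $\rho-\sigma$ is nonnegative on product vectors. Shadow streams attain this value, and no locally causal theory exceeds it. It follows that every entangled state violates a Bell inequality in some passive interferometer, with one copy and no auxiliary particles. For entangled pure states the locally explicable fraction is zero.

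## I. INTRODUCTION

Bernstein, Greenberger, Horne, and Zeilinger [1] proved a Bell theorem for two spinless particles with the help of an extra premise, the "emptiness of paths not taken" (EPNT). Leffler [2] proposed giving that premise up. He fills each unused beam with one of Deutsch's shadow particles [3], and lets the ordinary, or tangible, particle be steered by the shadows it meets at a beamsplitter. He concludes that the correlations of the Rarity-Tapster interferometer [4] then have a local explanation.

That conclusion does not hold. Equation (3.6) of [2] writes an amplitude as a term from the left wing plus a term from the right wing. The probability, however, is the squared modulus of the sum, and its cross term involves both phase settings. No rule is given by which a detector's reading follows from data on its own side. By Bell's theorem [5] there is no such rule, since the probabilities computed in [2] violate the CHSH inequality.

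Yet shadows do explain something. Blasiak [6] showed that information carried by empty beams accounts locally for every passive experiment on a single particle. Exactly how far can this kind of explanation go?

Following Elitzur, Popescu, and Rohrlich [7], we measure its reach by the fraction of runs that a local theory can account for. Let $L(\rho)$ be the largest such fraction available in every passive experiment on the state $\rho$. We prove that $L(\rho)$ equals

$$B(\rho)=\max\big\{\operatorname{Tr}\sigma:\ \sigma\text{ separable},\ \ \langle v|\sigma|v\rangle\le\langle v|\rho|v\rangle\text{ for all product vectors }v\big\}.\tag{1.1}$$

Here "separable" means a nonnegative combination of projectors onto product vectors $v_1\otimes\cdots\otimes v_N$. The formula has three consequences.

(a) A source is locally explicable in every passive experiment if and only if its state is separable. For bosons this means a mixture of states with all the particles in one mode.

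(b) $L(\rho)=0$ for every pure state that is not a product, and for every state of two or more fermions.

(c) The source of [2], mixed with white noise to visibility $V$, has $L=\min\{1,\tfrac32(1-V)\}$. It is nonlocal exactly when $V>1/3$.

The closest earlier result is that of Blasiak and Markiewicz [8]. They showed that a *pure* state of identical particles is local in all passive experiments exactly when it can be reduced to a single mode. Statement (a) settles the mixed case, and so identifies nonlocality in passive optics with the particle entanglement studied in [9]. Statement (b) strengthens their nonlocality to the absence of any local fraction.

Mixed states need a new method, because ordinary Bell tests miss some of them. Werner [10] and Barrett [11] found entangled states with local models for all projective and all general measurements, respectively. The source in (c) is local for projective measurements up to at least $V=0.6875$ [12], and some entangled members of this family stay local after any local filtering [13]. Ordinary tests also leave pure states a local fraction. For $\cos\theta|00\rangle+\sin\theta|11\rangle$ under projective measurements it is $|\cos2\theta|$ [14]. Renner and coauthors [15] showed that it can stay positive under general measurements, and that it vanishes when enough copies are used.

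Tests that reach all entangled states are known, but they bring in something further. They use auxiliary entangled states [16, 17], trusted quantum inputs [18], an assumption of noncontextuality [19], or broadcasting channels that can themselves create entanglement [20, 21]. We use only beamsplitters, phase shifters, shutters, and counters, and we assume only local causality and free settings. There is no conflict with Werner's model, since our experiments have several stations in each wing and locality is required of all of them. As in sequential Bell tests [22], earlier settings may influence later readings.

The idea of the proof is to build a device that, according to quantum mechanics, merely tosses a fair coin: half the time it passes the particle on with its state unchanged. The device is a many-armed Mach-Zehnder interferometer with a shutter in each arm. A local theory must place the particle in a definite arm, and that arm decides the toss. Now condition on the hidden data of the other wings. Either the arm probabilities nearly obey Born's rule for some density matrix, or some choice of open shutters makes the toss reveal a little about those data. Only a finite amount can be revealed, so somewhere along a long chain of these devices Born's rule takes over. Repeating the argument in each wing produces the separable operator in (1.1).

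Throughout, the number of particles is fixed and the components are ideal. Our interferometers are finite and explicit, but extremely long. They settle a question of principle and are not a laboratory proposal.

## II. POSTULATES FOR PASSIVE EXPERIMENTS AND SHADOW STREAMS

> Each photon then interferes only with itself. [23]

The source emits $N\ge2$ particles in a state $\rho$ on $(\mathbb C^d)^{\otimes N}$, where $d\ge2$. Identical particles share $d$ source beams, and $\rho$ is supported on the symmetric or the antisymmetric subspace. Distinguishable particles have $d$ source beams each, and they are either of different kinds or confined to different wings. In (1.1) no exchange symmetry is required of $\sigma$.

**Postulate 1: Passive experiments.** An experiment consists of finitely many stations, each occupying a small region of spacetime. A station has a freely chosen setting from a finite set. It applies a unitary matrix, depending on that setting, to its incoming beams, some of which may be vacuum. Each outgoing beam either goes to a later station or ends in a counter at the present one. Any such unitary can be built from beamsplitters and phase shifters [24].

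Fix the list $x$ of settings. Let $f$ be the row vector of amplitudes for particle $i$ to go from its source beams to the counter $c$, and put $F^{(i)}_c=f^\dagger f$. Quantum mechanics gives a list $o$ of counter readings the probability

$$Q(o|x)=\sum \operatorname{Tr}\big[\rho\,F^{(1)}_{c_1}\otimes\cdots\otimes F^{(N)}_{c_N}\big],\tag{2.1}$$

where the sum runs over the assignments $(c_1,\dots,c_N)$ of particles to counters that produce $o$. The formula holds for identical particles as well, since the readings are unchanged by permuting them.

**Postulate 2: Local causality.** A *strategy* gives the readings at each station as a function of the settings at that station and in its causal past. A local theory is a probability distribution over strategies, independent of the settings. Any random choices made along the way can be included in the choice of strategy. We do not assume EPNT: influences may travel along full beams, along empty beams, or through free space.

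A *local part* of an experiment $\mathcal E$ is a nonnegative measure $\mu$ on strategies such that

$$\mu(\text{the strategy gives }o\text{ at settings }x)\le Q(o|x)\quad\text{for all }o,x.\tag{2.2}$$

Write $|\mu|$ for its total mass, and define

$$\ell(\mathcal E,\rho)=\max_\mu|\mu|,\qquad L(\rho)=\inf_{\mathcal E}\ell(\mathcal E,\rho).$$

A local theory reproduces the experiment exactly when $\ell=1$. There are finitely many strategies, so the local theories form a polytope. Thus $\ell<1$ means that a linear Bell inequality is violated.

**Postulate 3: Shadow streams.** This postulate describes one particular local theory, and is used only for the lower bound. The construction is that of [6, 8]. Given unit vectors $\alpha_1,\dots,\alpha_N$, each beam $b$ carries $N$ complex numbers $\psi_i(b)$, the shadows, together with a list of the tangible particles in it. The source sets $\psi_i=\alpha_i$ and puts particle $i$ in beam $b$ with probability $|\alpha_i(b)|^2$. A station applies its unitary to each $\psi_i$. If particle $i$ arrives there, the station sends it into an outgoing beam $b$ with probability proportional to $|\psi_i(b)|^2$. All these random choices are independent.

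A station preserves the sum of $|\psi_i(b)|^2$ over its own beams. By induction, particle $i$ therefore passes through any beam $b$ with probability $|\psi_i(b)|^2$. The particles reach $c_1,\dots,c_N$ with probability $\prod_i\langle\alpha_i|F^{(i)}_{c_i}|\alpha_i\rangle$.

Now take an optimal $\sigma$ in (1.1), and mix these theories with the weights of its product terms. The resulting measure has mass $\operatorname{Tr}\sigma$, and its probabilities are given by (2.1) with $\sigma$ in place of $\rho$. Each operator $F^{(1)}_{c_1}\otimes\cdots\otimes F^{(N)}_{c_N}$ is a nonnegative multiple of a product projector, so (2.2) holds. Hence

$$\ell(\mathcal E,\rho)\ge B(\rho)\quad\text{for every }\mathcal E.\tag{2.3}$$

## III. HOW A CHAIN OF SHUTTERS EXHAUSTS THE SHADOWS

> Unperformed experiments have no results. [25]

We now show that no local theory does better. For $\eta\ge0$, let $B_\eta(\rho)$ be the largest trace of a separable $\sigma$ satisfying $\operatorname{Tr}\sigma\le1$ and

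$$\langle v|\sigma|v\rangle\le\langle v|\rho|v\rangle+\eta$$

for all unit product vectors $v$. The separable operators of trace at most one form a compact set, so $B_\eta(\rho)$ decreases to $B(\rho)$ as $\eta\to0$.

**Theorem.** *For every $0<\varepsilon<1$ there is a passive experiment $\mathcal E_\varepsilon$, depending only on $\varepsilon$, $N$, $d$, and whether the particles are identical, such that for every state $\rho$*

$$\ell(\mathcal E_\varepsilon,\rho)\le B_{3N\varepsilon}(\rho)+2N\varepsilon.\tag{3.1}$$

*Consequently $L(\rho)=B(\rho)$.*

**The arms.** Put $q=\lceil6d^{3/2}/\varepsilon\rceil$. Let $\mathcal T$ be the set of nonzero vectors in $\mathbb C^d$ whose coordinates have integer real and imaginary parts in $[-q,q]$. We call its elements *types*. Since $\mathcal T$ is invariant under permutations and sign changes of coordinates,

$$\sum_{w\in\mathcal T}ww^\dagger=\kappa I$$

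for some $\kappa\ge1$. Write $\hat w=w/\|w\|$ and $\gamma_w=\|w\|^2/\kappa$. Then $\gamma_w\ge1/\kappa$ and $\sum_w\gamma_w=d$.

For any unit vector $v$, rounding $qv$ gives a type $w$ with $\|v-w/q\|\le\sqrt{d/2}/q$. Therefore, in trace norm,

$$\|vv^\dagger-\hat w\hat w^\dagger\|_1\le\frac{\sqrt{2d}}{q}\le\delta,\qquad\text{where }\delta=\frac{\varepsilon}{4d}.\tag{3.2}$$

Let $\mathcal G\subset\mathcal T$ consist of the $d^2$ vectors $e_j$, $e_j+e_l$, and $e_j+ie_l$, with $j<l$. The matrices $gg^\dagger$ for $g\in\mathcal G$ form a basis of the Hermitian matrices. Matching first the off-diagonal entries and then the diagonal ones gives

$$ww^\dagger=\sum_{g\in\mathcal G}c_{wg}\,gg^\dagger\quad\text{with integers }c_{wg}.\tag{3.3}$$

Let $m=\max_{w,g}|c_{wg}|$. Our interferometer has $2m$ arms of each type. To an arm $a$ of type $w$ we attach the operator $E_a=ww^\dagger/(2m\kappa)$. The arms of type $w$ then sum to $\gamma_w\hat w\hat w^\dagger$, and all the arms sum to $I$.

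Call a set $S$ of arms *balanced* if $\sum_{a\in S}E_a=I/2$. The complement $S^c$ of a balanced set is balanced. Let $s$ be the number of balanced sets.

**The stage.** Figure 3.1 shows one stage of a wing.

```
                       /--[shutter]--\
d beams --> SPLITTER <----[shutter]----> RECOMBINER --> d beams
                       \--[shutter]--/   (setting S)
```

**Figure 3.1.** Three of the arms are drawn. A closed shutter sends its arm to a counter.

The splitter has no setting. It maps the $d$ incoming beams to the arms by the isometry $M$ whose row for an arm of type $w$ is $w^\dagger/\sqrt{2m\kappa}$. Each shutter is a separate station, with settings "open" and "closed." The shutters of a stage are mutually spacelike separated, which is arranged by operating them simultaneously and quickly.

The recombiner's setting is a balanced set $S$. If $P_S$ projects onto the arms in $S$, then $\sqrt2P_SM$ is an isometry. The recombiner applies a unitary that carries its columns to the first $d$ outputs. These outputs feed the next stage, and the remaining ones end in counters. So when exactly the shutters in $S$ are open, the stage multiplies the incoming amplitudes by $1/\sqrt2$ and the recombiner's counters stay dark.

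A *wing of depth $n$* is a chain of $n+1$ stages, with all final outputs counted. A *history* is a sequence $h=(S_1,\dots,S_k)$ of balanced sets, of length $|h|=k\le n$. In the *run* $h$, stage $j\le k$ has exactly the shutters in $S_j$ open and its recombiner set to $S_j$. In stage $k+1$ all shutters are closed, and later settings take fixed default values. In this run the counter on arm $a$ of stage $k+1$ has the operator $F=2^{-k}E_a$.

We first treat distinguishable particles. Particle $i$ goes to a wing of depth $n_i$, to be specified below, and different wings are spacelike separated.

Let $\mu$ be a local part. By (2.2), a strategy of positive weight never gives readings of quantum probability zero. In particular, it always counts exactly one particle in each wing. For such a strategy and a given wing, let $\pi(h)$ be the arm whose counter in stage $|h|+1$ fires in the run $h$. Put $\pi(h)=*$ if none of these counters fires. The function $\pi$ does not depend on the settings of the other wings.

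**Lemma 1 (the particle has a route).** *We have $\pi(\varnothing)\ne*$. For $|h|<n$ and balanced $S$, we have $\pi(hS)\ne*$ if and only if $\pi(h)\in S$.*

*Proof.* In the run $\varnothing$ the particle must be counted at a shutter of the first stage.

Next let $k=|h|$. Let $\mathcal C$ consist of the counters in stages $1,\dots,k$, together with the counters on the arms of stage $k+1$ outside $S$. The runs $h$ and $hS$ differ only at the shutters in $S$ of stage $k+1$ and at subsequent stations. None of these lies in the causal past of a counter in $\mathcal C$. So $\mathcal C$ has the same readings in both runs.

In the run $h$, the counters $\mathcal C$ are all silent exactly when $\pi(h)\in S$. In the run $hS$, they are all silent exactly when the particle is counted at a shutter of stage $k+2$, that is, when $\pi(hS)\ne*$. ∎

Call any function $\pi$ with these properties a *route*, and let $r(n)$ be the finite number of routes of depth $n$. We may regard $\mu$ as a measure on tuples $(\pi_1,\dots,\pi_N)$ of routes. By (2.2), for all histories $h_i$ and arms $a_i$,

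$$\mu\big(\pi_i(h_i)=a_i\text{ for all }i\big)\le2^{-\sum_i|h_i|}\operatorname{Tr}[\rho\,E_{a_1}\otimes\cdots\otimes E_{a_N}].\tag{3.4}$$

The next lemma says that if every balanced set gives a nearly fair toss, then the arm probabilities nearly obey Born's rule. It is a finite, approximate relative of Busch's version of Gleason's theorem [26]. Fix a finite set $\mathcal D$ of density matrices that comes within $\varepsilon/2$, in operator norm, of every density matrix on $\mathbb C^d$. Put $C=12dm\kappa$.

**Lemma 2 (fair tosses give Born's rule).** *Let $p$ be a probability distribution on the arms, and let $p_w$ be the total probability of type $w$. Put $\beta(p)=\max_S|p(S)-\frac12|$, the maximum being over balanced sets. Then there is $\phi\in\mathcal D$ such that*

$$\Big|\frac{p_w}{\gamma_w}-\langle\hat w|\phi|\hat w\rangle\Big|\le\varepsilon+C\beta(p)\quad\text{for every type }w.\tag{3.5}$$

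*Proof.* Fix a type $w\notin\mathcal G$. Choose uniformly at random a set $S$ containing $m+1$ arms of type $w$, $m-c_{wg}$ arms of each type $g\in\mathcal G$, and $m$ arms of every other type. By (3.3), every such set is balanced. The mean of $p(S)-\frac12$ is $(p_w-\sum_gc_{wg}p_g)/(2m)$. Hence

$$\Big|p_w-\sum_gc_{wg}p_g\Big|\le2m\beta(p).$$

Let $H$ be the Hermitian matrix with $g^\dagger Hg=\kappa p_g$ for all $g\in\mathcal G$, and put $b=2m\kappa\beta(p)$. Using (3.3) and $\|w\|\ge1$, we get

$$\big|p_w/\gamma_w-\langle\hat w|H|\hat w\rangle\big|\le b\quad\text{for every type }w.$$

Multiplying by $\gamma_w$ and summing gives $|\operatorname{Tr}H-1|\le db$. So $\tau=\operatorname{Tr}(H+bI)$ lies in $[1,1+2db]$. The matrix $G=(H+bI)/\tau$ has trace one, and $\langle\hat w|G|\hat w\rangle\ge0$ for every type.

Let $t\ge0$ be the least number for which $G+tI$ is positive semidefinite. Then $\|G\|\le1+dt$. If $t>0$, apply (3.2) to an eigenvector with eigenvalue $-t$. This gives $0\le-t+\delta(1+dt)$, so in either case $t\le2\delta$.

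The density matrix $\phi_0=(G+tI)/(1+dt)$ satisfies $G-\phi_0=t(d\phi_0-I)$. Thus $\|G-\phi_0\|\le dt\le\varepsilon/2$, and in particular $\|G\|\le2$. It follows that

$$\big|p_w/\gamma_w-\langle\hat w|G|\hat w\rangle\big|\le2b+2(\tau-1)\le6db=C\beta(p).$$

Choosing $\phi\in\mathcal D$ within $\varepsilon/2$ of $\phi_0$ proves (3.5). ∎

The third lemma finds a place in the chain where the tosses remain nearly fair after conditioning on other hidden data. Its proof is an energy increment argument, of the kind familiar from Szemerédi's regularity lemma. Write $\Omega(h)$ for the event $\pi(h)\ne*$.

**Lemma 3 (the information runs out).** *Let $\pi$ be the route in a wing of depth $n$. Let $\nu$ be a measure on tuples of routes with $2^{|h|}\nu(\Omega(h))\le1$ for all $h$, and let $Z$ be a function of the tuple taking at most $z$ values. Then there is a history $h$ with the following properties. The measure $\nu'=2^{|h|}\nu|_{\Omega(h)}$ has mass at least $|\nu|-\varepsilon$. If $p^Z$ is the conditional distribution of $\pi(h)$ given $Z$ under $\nu'$, then*

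$$\int\beta(p^Z)\,d\nu'\le s\sqrt{\frac{z}{\varepsilon n}}.\tag{3.6}$$

*Proof.* For each history $h$ and each value $\zeta$ of $Z$, put

$$f_h(\zeta)=2^{|h|}\nu\big(\Omega(h),\,Z=\zeta\big),\qquad\Phi(h)=\sum_\zeta f_h(\zeta)+\varepsilon\sum_\zeta f_h(\zeta)^2.$$

Since $\sum_\zeta f_h(\zeta)\le1$, we have $0\le\Phi<2$. For $|h|<n$ and balanced $S$, Lemma 1 gives

$$f_{hS}=f_h+\Delta,\qquad f_{hS^c}=f_h-\Delta,\qquad\Delta(\zeta)=2f_h(\zeta)\big(p^\zeta(S)-\tfrac12\big).$$

The average of $\Phi(hS)$ and $\Phi(hS^c)$ is therefore $\Phi(h)+\varepsilon\sum_\zeta\Delta(\zeta)^2$.

Start from the empty history. Whenever some balanced $S$ has $\varepsilon\sum_\zeta\Delta(\zeta)^2>2/n$, move to whichever of $hS$ and $hS^c$ has the larger $\Phi$. Each move raises $\Phi$ by more than $2/n$, so we stop at a history with $|h|<n$.

At that history, $|\nu'|+\varepsilon\ge\Phi(h)\ge\Phi(\varnothing)\ge|\nu|$. Also, for every balanced $S$, the Cauchy-Schwarz inequality gives

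$$\int\big|p^Z(S)-\tfrac12\big|\,d\nu'=\tfrac12\sum_\zeta|\Delta(\zeta)|\le\sqrt{\frac{z}{\varepsilon n}}.$$

Summing over $S$ proves (3.6). ∎

**Putting the wings together.** Choose the depths in the order $n_N,n_{N-1},\dots,n_1$, so that

$$n_i\ge\varepsilon^{-3}z_i\big(Cs\kappa^N2^{\,n_{i+1}+\cdots+n_N}\big)^2,\qquad z_i=|\mathcal D|^{\,i-1}\prod_{j>i}r(n_j).\tag{3.7}$$

This is possible because the right side involves only the depths already chosen.

We now visit the wings in the opposite order, starting from $\nu_0=\mu$. Suppose that we have histories $h_1,\dots,h_{i-1}$, functions $\phi_1,\dots,\phi_{i-1}$ with values in $\mathcal D$, and the measure

$$\nu_{i-1}=2^{|h_1|+\cdots+|h_{i-1}|}\,\mu|_{\Omega_1(h_1)\cap\cdots\cap\Omega_{i-1}(h_{i-1})}.$$

Put

$$Z_i=(\phi_1,\dots,\phi_{i-1},\pi_{i+1},\dots,\pi_N).$$

This takes at most $z_i$ values. Although the earlier $\phi_j$ may depend on $\pi_i$, their number of values does not grow with $n_i$.

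Summing (3.4) over all arms, with empty histories in the wings after $i$, shows that $\nu_{i-1}$ meets the hypothesis of Lemma 3 in wing $i$. Applied with $Z=Z_i$, that lemma supplies $h_i$, the measure $\nu_i$, and a conditional distribution $p^{Z_i}$ of $\pi_i(h_i)$. Let $\phi_i$ be the matrix that Lemma 2 assigns to $p^{Z_i}$, chosen arbitrarily on values of $Z_i$ of measure zero. It is a function of $Z_i$.

At the end put $\nu=\nu_N$ and

$$\sigma=\int\phi_1\otimes\cdots\otimes\phi_N\,d\nu.$$

This operator is separable, and

$$|\mu|-N\varepsilon\le\operatorname{Tr}\sigma\le1.\tag{3.8}$$

To compare $\sigma$ with $\rho$, observe that $\nu$ is obtained from $\nu_i$ by multiplying by $\prod_{j>i}2^{|h_j|}\mathbf 1_{\Omega_j(h_j)}$. This factor is a function of $Z_i$, and it is at most $2^{n_{i+1}+\cdots+n_N}$. So the conditional distribution of $\pi_i(h_i)$ given $Z_i$ is still $p^{Z_i}$ under $\nu$. Moreover, by (3.6) and (3.7),

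$$C\kappa^N\int\beta(p^{Z_i})\,d\nu\le\varepsilon.\tag{3.9}$$

Fix types $w_1,\dots,w_N$, and let $u=\hat w_1\otimes\cdots\otimes\hat w_N$. Define

$$Y_j=\frac{\mathbf 1[\pi_j(h_j)\text{ has type }w_j]}{\gamma_{w_j}},\qquad y_j=\langle\hat w_j|\phi_j|\hat w_j\rangle,\qquad X_i=\int y_1\cdots y_i\,Y_{i+1}\cdots Y_N\,d\nu.$$

Then $X_N=\langle u|\sigma|u\rangle$, while (3.4) gives $X_0\le\langle u|\rho|u\rangle$.

The product $R_i=y_1\cdots y_{i-1}Y_{i+1}\cdots Y_N$ is a function of $Z_i$, and $0\le R_i\le\kappa^N$. Since $0\le y_j\le1$, inequality (3.4) also gives

$$\int R_i\,d\nu\le\int Y_{i+1}\cdots Y_N\,d\nu\le1.$$

Conditioning on $Z_i$, and then using (3.5) and (3.9), we obtain

$$|X_i-X_{i-1}|=\left|\int\Big(y_i-\frac{p^{Z_i}_{w_i}}{\gamma_{w_i}}\Big)R_i\,d\nu\right|\le\varepsilon\int R_i\,d\nu+C\kappa^N\int\beta(p^{Z_i})\,d\nu\le2\varepsilon.$$

Hence $\langle u|\sigma|u\rangle\le\langle u|\rho|u\rangle+2N\varepsilon$.

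By (3.2), the projector onto any unit product vector $v$ is within $N\varepsilon$, in trace norm, of the projector onto some such $u$. Since $\|\sigma-\rho\|\le1$, it follows that

$$\langle v|\sigma|v\rangle\le\langle v|\rho|v\rangle+3N\varepsilon.$$

Together with (3.8), this gives

$$|\mu|\le B_{3N\varepsilon}(\rho)+N\varepsilon,\tag{3.10}$$

which proves (3.1) for distinguishable particles.

**Identical particles.** We reduce to the previous case by dividing the source, in the manner of Yurke and Stoler [27]. Conservation of particle number makes the resulting selection harmless, as in [8, 28].

A station with no setting divides each source beam equally among $K=\lceil N/\varepsilon\rceil$ spacelike separated wings. Choose their depths from the last to the first, so that (3.7) holds for every set of $N$ wings taken in their natural order. At each step this imposes finitely many lower bounds.

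Let $\mu$ be a local part. A strategy of positive weight counts $N$ particles in all, whatever the settings. Changing the settings of one wing leaves the other wings' counts unchanged, and hence leaves its own total unchanged too. So the total count in each wing is a property of the strategy alone.

By (2.1) and (2.2), the strategies with two or more particles in some wing have mass at most $\binom N2/K\le N\varepsilon$.

Every remaining strategy has exactly one particle in each wing of some set $J$ of $N$ wings, and Lemma 1 applies to those wings. The operator $\rho$ is invariant under permutations of the particles. So (2.1) gives readings with one particle in each wing of $J$ exactly $N!/K^N$ times their probability in the distinguishable experiment. The restriction of $\mu$ to these strategies, multiplied by $K^N/N!$, therefore satisfies (3.4), and hence (3.10). Summing over $J$,

$$|\mu|\le\binom KN\frac{N!}{K^N}\big(B_{3N\varepsilon}(\rho)+N\varepsilon\big)+N\varepsilon\le B_{3N\varepsilon}(\rho)+2N\varepsilon.$$

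This is (3.1). Letting $\varepsilon\to0$ and using (2.3) gives $L(\rho)=B(\rho)$. **QED**

It remains to derive the three consequences stated in Sec. I.

**(a) Locally explicable sources.** If $\rho$ is separable, take $\sigma=\rho$. Conversely, suppose that $B(\rho)=1$, and take an optimal $\sigma$. Then $\rho-\sigma$ is traceless and nonnegative on product vectors. Every unit product vector belongs to an orthonormal product basis, so all these expectation values vanish. Product projectors span the Hermitian operators, and therefore $\rho=\sigma$.

For bosons, each product vector in a decomposition of $\rho$ lies in the support of $\rho$. It is thus symmetric, and so proportional to some $\alpha^{\otimes N}$.

**(b) Pure states and fermions.** Suppose that $B(\rho)>0$. A single term of $\sigma$ then gives a unit product vector $\alpha=\alpha_1\otimes\cdots\otimes\alpha_N$ and a number $t>0$ such that

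$$t\,|\langle\alpha|v\rangle|^2\le\langle v|\rho|v\rangle\quad\text{for all product vectors }v.$$

For fermions, take $v=\xi^{\otimes N}$ with $\xi$ orthogonal to none of the $\alpha_i$. The left side is positive and the right side is zero, a contradiction.

For $\rho=|\psi\rangle\langle\psi|$, fix $i$, and fix vectors $v_j$ not orthogonal to $\alpha_j$ for $j\ne i$. The kernel of the linear form $v_i\mapsto\langle\psi|v\rangle$ is contained in $\alpha_i^\perp$ and has dimension at least $d-1$, so it equals $\alpha_i^\perp$. By continuity, $\langle\psi|v\rangle=0$ for every product vector with $v_i\perp\alpha_i$. As this holds for each $i$, the vector $\psi$ is proportional to $\alpha$.

**(c) The two-particle interferometer.** The source of [2] emits $\psi=(|a,a'\rangle+|b,b'\rangle)/\sqrt2$. Let $P=|\psi\rangle\langle\psi|$ and $\rho_V=VP+(1-V)I/4$. Averaging the projector onto $\xi\otimes\bar\xi$ uniformly over unit vectors $\xi\in\mathbb C^2$ gives $(I+2P)/6=\rho_{1/3}$. So $\rho_V$ is separable for $0\le V\le1/3$.

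For $V\ge1/3$, take $\sigma=\frac32(1-V)\rho_{1/3}$. Then $\rho_V-\sigma=\frac12(3V-1)P$ is positive semidefinite, so $B(\rho_V)\ge\frac32(1-V)$.

For the reverse inequality, let $W=2(I-P)$. This is six times the average projector onto $\xi\otimes\bar\xi^\perp$, so it is separable. Also $\langle v|W|v\rangle\ge1$ for all unit product vectors, since $|\langle\psi|v\rangle|^2\le\frac12$. Every $\sigma$ allowed in (1.1) therefore satisfies

$$\operatorname{Tr}\sigma\le\operatorname{Tr}\sigma W\le\operatorname{Tr}\rho_VW=\tfrac32(1-V).$$

This proves (c). At $V=1$, the case considered in [2], the locally explicable fraction is zero.

Finally, the spacelike separation of the shutters was used only to obtain the routes of Lemma 1. A theory such as that of [2] *postulates* that the tangible particle takes a definite path. If that path does not depend on later settings or on the other wing, then (3.10) applies even when the shadows communicate instantaneously within a wing.

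The line between what shadows can and cannot explain is therefore the line between separable and entangled sources. On one side,

$$\text{separable source}\ \Rightarrow\ \text{shadow streams explain every passive experiment locally},$$

and on the other, whether or not EPNT is assumed,

$$\text{entangled source}\ \Rightarrow\ \text{some passive experiment has no local explanation}.$$

[1] H. J. Bernstein, D. M. Greenberger, M. A. Horne, A. Zeilinger, "Bell theorem without inequalities for two spinless particles," Phys. Rev. A 47, 78 (1993).

[2] W. Leffler, "The shadow system in coordinate space: A locally explicable system that violates Bell's inequality," arXiv preprint (December 2009).

[3] D. Deutsch, *The Fabric of Reality*, Penguin, 1998.

[4] J. G. Rarity, P. R. Tapster, Phys. Rev. Lett. 64, 2495 (1990).

[5] J. S. Bell, Physics 1, 195 (1964); J. F. Clauser, M. A. Horne, A. Shimony, R. A. Holt, Phys. Rev. Lett. 23, 880 (1969).

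[6] P. Blasiak, "Local model of a qudit: Single particle in optical circuits," Phys. Rev. A 98, 012118 (2018).

[7] A. C. Elitzur, S. Popescu, D. Rohrlich, Phys. Lett. A 162, 25 (1992).

[8] P. Blasiak, M. Markiewicz, "Identical particles as a genuine non-local resource," arXiv:2404.17339.

[9] B. Morris, B. Yadin, M. Fadel, T. Zibold, P. Treutlein, G. Adesso, "Entanglement between identical particles is a useful and consistent resource," arXiv:1908.11735.

[10] R. F. Werner, Phys. Rev. A 40, 4277 (1989).

[11] J. Barrett, Phys. Rev. A 65, 042302 (2002).

[12] S. Designolle et al., "Improved local models and new Bell inequalities via Frank-Wolfe algorithms," Phys. Rev. Research 5, 043059 (2023).

[13] F. Hirsch, M. T. Quintino, J. Bowles, T. Vértesi, N. Brunner, "Entanglement without hidden nonlocality," New J. Phys. 18, 113019 (2016).

[14] S. Portmann, C. Branciard, N. Gisin, "The local content of all pure two-qubit states," arXiv:1204.2982.

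[15] M. J. Renner, E. P. Lobo, A. Konderak, R. Augusiak, A. Acín, "All pure entangled states can lead to fully nonlocal correlations," arXiv:2604.26605.

[16] Ll. Masanes, Y.-C. Liang, A. C. Doherty, Phys. Rev. Lett. 100, 090403 (2008).

[17] J. Bowles, I. Šupić, D. Cavalcanti, A. Acín, Phys. Rev. Lett. 121, 180503 (2018).

[18] F. Buscemi, Phys. Rev. Lett. 108, 200401 (2012).

[19] Y. Zhang et al., "Entanglement certification using noncontextuality inequalities," arXiv:2507.01122. That paper obtains separability from response functions assumed to be linear in the measurement operators. Lemmas 1–3 above derive the needed linearity from locality.

[20] J. Bowles, F. Hirsch, D. Cavalcanti, Quantum 5, 499 (2021).

[21] P. Sekatski, J. Pauwels, "All entangled states are nonlocal and self-testable in the broadcast scenario," arXiv:2512.15656.

[22] R. Gallego, L. E. Würflinger, R. Chaves, A. Acín, M. Navascués, New J. Phys. 16, 033037 (2014).

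[23] P. A. M. Dirac, *The Principles of Quantum Mechanics*, 4th ed., Oxford University Press, 1958, Sec. 3.

[24] M. Reck, A. Zeilinger, H. J. Bernstein, P. Bertani, Phys. Rev. Lett. 73, 58 (1994).

[25] A. Peres, Am. J. Phys. 46, 745 (1978), title.

[26] P. Busch, Phys. Rev. Lett. 91, 120403 (2003).

[27] B. Yurke, D. Stoler, Phys. Rev. A 46, 2229 (1992).

[28] S. Popescu, L. Hardy, M. Żukowski, Phys. Rev. A 56, R4353 (1997).
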